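\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\q}{\mathtt{q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GLN}{\mathrm{GL}_N}
\newcommand{\SLN}{\mathrm{SL}_N}
\newcommand{\SN}{\mathfrak{S}_N}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Dq}{\cD_\q(G)}
\newcommand{\Oq}{\cO_\q(G)}
\newcommand{\Uq}{U_\q(\mathfrak{g})}
\newcommand{\KY}{\K[\mathcal{Y}]}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hf}{\mathrm{H}^{\mathrm{fin}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\detq}{\operatorname{det}_\q}
\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\End}{End}
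\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{Id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Hotta--Kashiwara modules via quantum traces]{Endomorphisms of the quantum Hotta--Kashiwara module via quantum traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunningham, Jordan and Vazirani identified the endomorphism algebra of the universal quantum Hotta--Kashiwara module, for $G=\GLN$ and $\SLN$, with an antispherical double affine Hecke algebra. We give a short proof of their theorem. Surjectivity comes from a trace identity which holds in $\Dq$ before Hamiltonian reduction, and injectivity comes from the basic $\Dq$-module. The proof uses neither a degeneration to $\q=1$ nor the geometry of commuting matrices, and applies whenever $\q$ is not a root of unity.
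\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical traces}
Let $A,B$ be commuting operators on an $N$-dimensional space $V$. A polynomial in $X_1,\dots,X_N,Y_1,\dots,Y_N$ acts on $V^{\ot N}$, with $X_i$ and $Y_i$ acting by $A$ and $B$ in the $i$th factor. If the polynomial is $\SN$-invariant, it acts on the line $\Lambda^NV$ by a scalar. This construction, which goes back to Deligne (see \cite{CN}), defines a homomorphism
\begin{equation}\label{eq:classical}
\mathbb{C}[X_1,\dots,X_N,Y_1,\dots,Y_N]^{\SN}\longrightarrow \cO(\mathrm{Comm}_N)^{\GLN}
\end{equation}
to the invariant functions on the commuting scheme. It is an isomorphism, for two simple reasons \cite{Vac,Dom,Pro15}. It is surjective because $\sum_iX_i^aY_i^b$ maps to $\tr(A^aB^b)$, and traces of words generate the invariants of matrices \cite{Pro76}. It is injective because one can evaluate on diagonal matrices.

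\subsection{Quantum traces}
We show that this argument can be carried out directly for quantum groups. Let $\K$ be a field of characteristic zero containing a nonzero element $\q^{1/N}$, and suppose that $\q$ is not a root of unity. The algebra $\Dq$ of quantum differential operators is built from two $N\times N$ matrices $A,B$ of generators. The universal Hotta--Kashiwara module $\HK$ is its quotient by the left ideal of moment map relations. Let $\HH_N$ be the double affine Hecke algebra (DAHA) of $G$ at the Schur--Weyl parameters (Definition \ref{def:DAHA}), and let $\ee\in\HH_N$ be the sign idempotent. Our purpose is to prove the following theorem of Gunningham, Jordan and Vazirani.

\begin{theorem}[{\cite[Theorem 1.1]{GJV}}]\label{mainthm:HK}
For $G=\GLN$ or $\SLN$, elliptic Schur--Weyl duality induces an isomorphism
\[
\End(\HK)\cong \ee\cdot\HH_N^{\op}\cdot\ee .
\]
\end{theorem}

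The main step involves neither the DAHA nor the moment map. Let $\cP$ be the subalgebra of $\End(V^{\ot N})\ot\Dq$ generated by the braidings $T_1,\dots,T_{N-1}$ and by the matrices $A^{\pm1},B^{\pm1}$, placed in the first tensor factor. The idempotent $\ee$ acts on $V^{\ot N}$ with rank one.

\begin{theorem}\label{mainthm:trace}
We have $\ee\cP\ee=\ee\ot\Dq^G$.
\end{theorem}

This gives surjectivity in Theorem \ref{mainthm:HK} at once. For injectivity, the basic $\Dq$-module takes the place of the diagonal matrices. Theorem \ref{mainthm:trace} implies that it produces the polynomial representation of $\HH_N$, which is faithful.

\subsection{Relation to earlier work}
The proof of surjectivity in \cite{GJV} starts from the isomorphism \eqref{eq:classical}, obtained there from theorems of Gan--Ginzburg \cite{GG} and Haiman. It lifts this to $\mathbb{Q}(\q^{1/N})$ by Nakayama's lemma, for which graded polynomial forms of $\Dq$, $\HK$ and $\HH_N$ have to be introduced. The proof of injectivity matches quantum Casimirs with symmetric functions, shows that the modules $\HK(\chi)$ are nonzero, and invokes the generic irreducibility of induced DAHA modules. None of these steps is needed here. Wen's approach for $\GLN$ by radial parts \cite{Wen} also passes through $\q=1$. The sequel \cite{GJV2} takes Theorem \ref{mainthm:HK} as an input. So do the Springer-theoretic results of \cite{GJV}, whose deduction from it we do not revisit.

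Our method has several sources besides the classical argument above. For a single reflection equation matrix, the reduction of traces of Hecke algebra elements to traces of powers belongs to the theory of the characteristic subalgebra; see \cite{IOP} and \cite[Proposition 7]{GPS2}. Proposition \ref{prop:words} extends it to the pair $A,B$, by the induction familiar from the Ocneanu trace \cite{Jones}. Traces of words in a different quantization of several matrices were studied in \cite{DL}. The image of the basic module under Schur--Weyl duality was determined in \cite{JV}, and a version of that module gives the nonvanishing in \cite{GJV}. Comparison with the polynomial representation is also the principle behind the radial parts map of \cite{VV,Wen}.

\subsection{Structure of the paper}
Section \ref{sec:quantum} fixes definitions and states the standard facts about quantum groups that we use. Section \ref{sec:DAHA} recalls the DAHA, Cherednik's faithfulness theorem and Jordan's Schur--Weyl action. These results are known, and we include proofs so that every normalization can be checked. The new argument is Section \ref{sec:End}.

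\section{Quantum differential operators and the Hotta--Kashiwara module}\label{sec:quantum}

\begin{notation}
Let $G=\GLN$ or $\SLN$, with Lie algebra $\mathfrak g$ and maximal torus $H$. We assume $N\geq2$; for $\mathrm{GL}_1$ both sides of Theorem \ref{mainthm:HK} are the same quantum torus. To treat the two groups together we put
\[
\kappa=1\quad\text{if }G=\GLN,\qquad\qquad \kappa=\q^{-2/N}\quad\text{if }G=\SLN.
\]
A superscript $G$ denotes $\Uq$-invariants.
\end{notation}

\subsection{The vector representation}\label{sec:vector}
We refer to \cite{KS,Jimbo} for this subsection. Integrable $\Uq$-modules are semisimple, so taking invariants is exact. Let $V=\K^N$ be the vector representation. Let $\tau$ be the tensor flip, let $E_{ij}$ be the matrix units, and put
\begin{equation}\label{eq:R}
R=\sum_{i,j}\q^{\delta_{ij}}E_{ii}\ot E_{jj}+(\q-\q^{-1})\sum_{i>j}E_{ij}\ot E_{ji}.
\end{equation}
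As in \cite{Jor}, we number the factors of $V^{\ot n}$ \emph{from right to left}. Let $T_i$ be the braiding $\tau R$ on the factors $i+1$ and $i$. The $T_i$ satisfy the braid relations and $(T_i-\q)(T_i+\q^{-1})=0$. The algebra $\Hf_n$ generated by $T_1,\dots,T_{n-1}$ is all of $\End_{\Uq}(V^{\ot n})$, and
\begin{equation}\label{eq:tower}
\Hf_{k+1}=\Hf_k+\Hf_kT_k\Hf_k .
\end{equation}
The sign idempotent $\ee\in\Hf_N$ satisfies $T_i\ee=\ee T_i=-\q^{-1}\ee$. Its image is a line $\K z\subset V^{\ot N}$, the determinant representation.

\subsection{Matrices and quantum traces}
For an algebra $\cD$ we put $\cE_n=\End(V^{\ot n})\ot\cD$. This algebra acts on $V^{\ot n}\ot Q$ for every left $\cD$-module $Q$. The maps $x\mapsto\id_V\ot x$ give inclusions $\cD=\cE_0\subset\cE_1\subset\cdots$, and $T_i\in\cE_{i+1}$ commutes with $\cE_{i-1}$.

The \defterm{quantum trace} on $\End(V)$ is $x\mapsto\sum_i\q^{N+1-2i}x_{ii}$. Applying it to the $n$th factor gives a map of $\cE_{n-1}$-bimodules $\tr_n:\cE_n\to\cE_{n-1}$. We write $\Tr=\tr_1\circ\cdots\circ\tr_n:\cE_n\to\cD$. For $x\in\cE_n$ and $h\in\Hf_n$ we have the standard identities (see \cite[\S2]{IP})
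\begin{equation}\label{eq:traces}
\tr_{n+1}(T_n^{\pm1})=\q^{\pm N},\qquad
\tr_{n+1}(T_nxT_n^{-1})=\tr_n(x),\qquad
\Tr(hx)=\Tr(xh).
\end{equation}
If $y\in\cE_{n+1}$ and $f\in V^{\ot n}\ot Q$, then
\begin{equation}\label{eq:kill}
y\cdot(V\ot f)=0\quad\Longrightarrow\quad\tr_{n+1}(y)\cdot f=0 ,
\end{equation}
since the hypothesis says that every entry of $y$, viewed as a matrix over $\cE_n$, kills $f$.

\subsection{The quantum coordinate algebra}\label{sec:Oq}
Suppose that $L\in\cE_1$ satisfies the \defterm{reflection equation}
\begin{equation}\label{eq:RE}
T_1LT_1L=LT_1LT_1 .
\end{equation}
Put $L_{[1]}=L$, $L_{[i+1]}=T_iL_{[i]}T_i$ and $\rho_L=T_{N-1}\cdots T_1L$. The usual identities of the affine braid group then hold: the $L_{[j]}$ commute with each other, $L_{[j]}$ commutes with $T_i$ for $j\neq i,i+1$, and
\begin{equation}\label{eq:rho}
T_i\rho_L=\rho_LT_{i+1}\quad(1\leq i\leq N-2),\qquad T_{N-1}\rho_L^2=\rho_L^2T_1,\qquad \rho_L^N=L_{[1]}\cdots L_{[N]}.
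\end{equation}

The algebra generated by the entries of $L$ subject to \eqref{eq:RE} has a character $\epsilon$ with $\epsilon(L)=\id$. The matrix coefficient of the determinant representation is a central invariant element $\detq(L)$, with $\epsilon(\detq(L))=1$. It is characterized by
\begin{equation}\label{eq:det}
\rho_L^N\,\ee=\q^{N(1-N)}\,\ee\ot\detq(L);
\end{equation}
see \cite{GPS1,JW}. The algebra $\Oq$ is obtained by inverting $\detq(L)$ for $\GLN$, and by setting it equal to $1$ for $\SLN$. The matrix $L$ is invertible over $\Oq$. By the Peter--Weyl theorem, $\Oq^G\cong\K[H]^{\SN}$.

\subsection{Quantum differential operators}
From now on $\cD=\Dq$.

\begin{definition}[\cite{VV,GJV}]
The algebra $\cD$ is the twisted tensor product of two copies $\cA,\cB$ of $\Oq$, with matrices of generators $A,B\in\cE_1$ and cross relation
\begin{equation}\label{eq:cross}
BT_1A=\kappa\,T_1AT_1BT_1 .
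\end{equation}
\end{definition}

The relations \eqref{eq:RE} and \eqref{eq:cross} are those of \cite{GJV}, after substituting $R_{21}=\tau T_1$ and $R_{12}=T_1\tau$. Multiplication identifies $\cD$ with the tensor product of $\cA$ and $\cB$, in either order. The adjoint action makes $\cD$ an integrable $\Uq$-module algebra. It is the action for which $A$ and $B$, as operators on $V\ot\cD$, commute with $\Uq$. Hence every product of the elements $A^{\pm1},B^{\pm1},T_i^{\pm1}$ commutes with $\Uq$ on $V^{\ot n}\ot\cD$.

\subsection{The Hotta--Kashiwara module and the basic module}
Put
\[
M=B^{-1}ABA^{-1}\in\cE_1,\qquad \mu=\kappa^{-1}\q^{-2N}.
\]

\begin{definition}
The \defterm{universal Hotta--Kashiwara module} $\HK$ is the quotient of $\cD$ by the left ideal generated by the entries of $M-\mu$. We write $\bar1$ for its generator. The \defterm{basic module} $\cO$ is the quotient of $\cD$ by the left ideal generated by the entries of $A-1$. It is a free $\cB$-module of rank one, and we write $o$ for its generator.
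\end{definition}

Recall that $\cD^G$ commutes with the moment map, that is, with the entries of $M$ \cite{VV}. Thus $\HK^G$ is a quotient algebra of $\cD^G$, the quantum Hamiltonian reduction. Evaluation at $\bar1$ identifies the algebra $\End(\HK)$ of equivariant endomorphisms with $(\HK^G)^{\op}$.

\begin{lemma}\label{lem:basic}
There is a homomorphism of $\cD$-modules $\HK\to\cO$ sending $\bar1$ to $o$.
\end{lemma}
\begin{proof}
The matrix $A$ acts as the identity on $V^{\ot n}\ot o$ for $n\geq1$. By \eqref{eq:cross}, $AT_1B=\kappa^{-1}T_1^{-1}BT_1AT_1^{-1}$, so $AT_1B-\kappa^{-1}T_1^{-1}B$ kills $V\ot V\ot o$. By \eqref{eq:kill} and \eqref{eq:traces}, $\q^NAB-\kappa^{-1}\q^{-N}B$ kills $V\ot o$. Hence $M$ acts on $V\ot o$ by $\mu$.
\end{proof}

\begin{remark}
The scalar $\mu$ is the inverse square of the ribbon twist of $V$. This framing factor is not displayed in the formula for the moment map in \cite{GJV}, but it is needed when that formula is read with ordinary matrix products. Already for $\mathrm{GL}_1$, relation \eqref{eq:cross} gives $M=\q^{-2}$. In general the moment map must act through the counit on the invariant vector $o$ of the strongly equivariant module $\cO$, and the computation above shows that this forces the value $\mu$.
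\end{remark}

\section{Double affine Hecke algebras}\label{sec:DAHA}

\subsection{The $\mathrm{GL}$ and $\mathrm{SL}$ DAHA}

\begin{definition}\label{def:DAHA}
Let $\widetilde\HH$ be the algebra generated by $\pi^{\pm1}$, elements $T_i$, and commuting invertible elements $Y_i$, where $i\in\Z$, $T_{i+N}=T_i$ and $Y_{i+N}=\q^2Y_i$. The $T_i$ satisfy the braid relations of affine type $A_{N-1}$ and $(T_i-\q)(T_i+\q^{-1})=0$. The other relations are
\begin{gather*}
\pi T_i\pi^{-1}=T_{i+1},\qquad \pi Y_i\pi^{-1}=\kappa Y_{i+1},\\
T_iY_iT_i=Y_{i+1},\qquad T_iY_j=Y_jT_i\quad(j\not\equiv i,i+1\bmod N).
\end{gather*}
For $\GLN$ we put $\HH_N=\widetilde\HH$. For $\SLN$ the elements $\pi^N$ and $Y_1\cdots Y_N$ are central, since $\kappa^N\q^2=1$, and $\HH_N$ is the quotient of $\widetilde\HH$ by
\begin{equation}\label{eq:SL}
\pi^N=1,\qquad Y_1\cdots Y_N=\q^{N(1-N)}.
\end{equation}
\end{definition}

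These are the algebras $\HH_N$ of \cite[Notation 4.1]{GJV}, where $Y_i$ is called $Z_i$ in the $\SLN$ case. We abbreviate $\HH=\HH_N$.

\begin{notation}
Let $\KY=\K[Y_1^{\pm1},\dots,Y_N^{\pm1}]$, taken modulo the second relation of \eqref{eq:SL} for $\SLN$. It is a domain of Krull dimension $\dim H$. Let $\widehat W=\langle s_i,\pi\rangle$ be the extended affine symmetric group, taken modulo $\pi^N$ for $\SLN$. The relations show that $\HH$ is spanned by the elements $fT_w$, with $f\in\KY$ and $w\in\widehat W$.
\end{notation}

\subsection{The polynomial representation}

\begin{lemma}[\cite{Che}]\label{lem:faithful}
Let $v_0$ be a vector in an $\HH$-module, with $\pi v_0=v_0$ and $T_iv_0=-\q^{-1}v_0$ for $1\leq i<N$. Then $\HH v_0=\KY v_0$. If the annihilator of $v_0$ in $\KY$ is zero, then $\HH v_0$ is a faithful $\HH$-module.
\end{lemma}
\begin{proof}
Every $T_w$ acts on $v_0$ by a scalar, which gives the first claim. For the second, identify $\HH v_0$ with $\KY$. Let $w\in\widehat W$ act on this ring by $Y_i\mapsto\kappa^{\deg w}Y_{w(i)}$, where $\deg\pi=1$ and $\deg s_i=0$. If $w$ acts trivially, then $w(i)=i+N\lambda_i$ with $\q^{2\lambda_i}=\kappa^{-\deg w}$ for all $i$. Since $\q$ is not a root of unity, this forces $w=1$ in $\widehat W$. By Dedekind's lemma, the operators $w$ are therefore linearly independent over the fraction field of $\KY$.

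By the relations of $\HH$, the element $\pi$ acts as $\pi\in\widehat W$, and $T_i$ acts as
\[
\frac{\q^{-1}Y_i-\q Y_{i+1}}{Y_{i+1}-Y_i}\,s_i+\frac{(\q-\q^{-1})Y_{i+1}}{Y_{i+1}-Y_i}.
\]
So $T_w$ acts as a nonzero multiple of $w$ plus a combination of shorter elements, with rational functions as coefficients. If the $f_w\in\KY$ are not all zero, then considering a longest $w$ with $f_w\neq0$ shows that $\sum f_wT_w$ acts nontrivially.
\end{proof}

\subsection{Elliptic Schur--Weyl duality}\label{sec:SW}
Recall that $\cP\subset\cE_N$ is generated by $A^{\pm1}$, $B^{\pm1}$ and $T_1,\dots,T_{N-1}$. Put
\[
v=z\ot\bar1\in V^{\ot N}\ot\HK,\qquad F=\cP v .
\]
The space $F$ lies in the determinant-isotypic component of $V^{\ot N}\ot\HK$, which is the module $F_N(\HK)$ of \cite{GJV}. We need the Schur--Weyl action only on $F$.

\begin{lemma}\label{lem:boundary}
As operators on $F$, we have $(T_1\cdots T_{N-1})(T_{N-1}\cdots T_1)=\kappa\q^2M$.
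\end{lemma}
\begin{proof}
Put $\Omega_1=M$ and $\Omega_{k+1}=T_k^{-1}\Omega_kT_k^{-1}$. We must show that $\Omega_N$ acts on $F$ by $\kappa^{-1}\q^{-2}$.

Write $T=T_1$. For $L=A$ or $B$, equation \eqref{eq:RE} shows that $y\mapsto LyL^{-1}$ fixes $TLT$ and sends $TLT^{-1}$ to $T^{-1}LT$. By \eqref{eq:cross}, conjugation by $A$ sends $TBT$ to $\kappa^{-1}T^{-1}BT$, and conjugation by $B$ sends $TAT^{-1}$ to $\kappa TAT$. We have two factorizations
\begin{align*}
\Omega_2&=(TBT)^{-1}(TAT^{-1})(TBT)(TAT)^{-1}\\
&=(TBT)^{-1}(TAT^{-1})(TBT^{-1})(TAT^{-1})^{-1}.
\end{align*}
Conjugating the first by $A$ and the second by $B$ gives
\begin{align*}
A\Omega_2A^{-1}&=(T^{-1}BT)^{-1}(T^{-1}AT)(T^{-1}BT)(TAT)^{-1}=\Omega_2,\\
B\Omega_2B^{-1}&=(TBT)^{-1}(TAT)(T^{-1}BT)(TAT)^{-1}=\Omega_2 .
\end{align*}
Hence $\Omega_{N+1}$ commutes with $A$ and $B$. By the braid relations it also commutes with $T_1,\dots,T_{N-1}$, and so with $\cP$.

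On $V\ot v$, the element $\Omega_{N+1}$ acts as $\mu$ times the inverse double braiding of $V$ with $\K z$. This is a scalar $\gamma$, since $V\ot\K z$ is absolutely simple. So $\Omega_{N+1}$ acts by $\gamma$ on all of $V\ot F$, that is, $\Omega_NT_N^{-1}-\gamma T_N$ kills $V\ot F$. By \eqref{eq:kill} and \eqref{eq:traces}, $\Omega_N$ acts on $F$ by a scalar. Evaluating on $v$ shows that the scalar is $\mu\q^{2N-2}=\kappa^{-1}\q^{-2}$.
\end{proof}

\begin{proposition}[\cite{Jor,JV}]\label{prop:SW}
There is an action of $\HH$ on $F$ given by
\[
T_i\mapsto T_i\quad(1\leq i<N),\qquad Y_j\mapsto B_{[j]}\quad(1\leq j\leq N),\qquad \pi^{-1}\mapsto(-\q)^{N-1}\rho_A .
\]
The algebras $\HH$ and $\cP$ have the same image in $\End_\K(F)$.
\end{proposition}
\begin{proof}
Put $T_0=\pi T_{N-1}\pi^{-1}$. Section \ref{sec:Oq} gives the relations among $\pi$ and the $T_i$, and those among $T_1,\dots,T_{N-1}$ and the $Y_j$. By \eqref{eq:cross},
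\[
\pi Y_1\pi^{-1}=A^{-1}T_1^{-1}BT_1A=\kappa T_1BT_1=\kappa Y_2 .
\]
Since $Y_{j}=T_{j-1}Y_{j-1}T_{j-1}$, induction gives $\pi Y_j\pi^{-1}=\kappa Y_{j+1}$ for $1\leq j<N$. By Lemma \ref{lem:boundary},
\[
\pi Y_N\pi^{-1}=A^{-1}B\,(T_1\cdots T_{N-1})(T_{N-1}\cdots T_1)\,A=\kappa\q^2A^{-1}BMA=\kappa\q^2Y_1 .
\]
The relations between $T_0$ and the $Y_j$ follow by conjugating with $\pi$. Thus $\widetilde\HH$ acts, with the same image as $\cP$. For $\SLN$, equations \eqref{eq:rho} and \eqref{eq:det} show that the central relations \eqref{eq:SL} hold on the generator $v$, and hence on $F$.
\end{proof}

Since $\ee$ has rank one, every $p\in\ee\cP\ee$ has the form $\ee\ot d$ with $d\in\cD$. The element $d$ is invariant, because $p$ commutes with $\Uq$ on $\K z\ot\cD$. The map $p\mapsto d$ is multiplicative, and $pv=z\ot d\bar1$. By Proposition \ref{prop:SW}, we obtain an algebra homomorphism
\begin{equation}\label{eq:Phi}
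\Phi:\ee\HH\ee\longrightarrow\HK^G,\qquad h\cdot v=z\ot\Phi(h).
\end{equation}
This is the antispherical Schur--Weyl homomorphism. Theorem \ref{mainthm:HK} asserts that it is bijective.

\section{Endomorphisms of $\HK$ via quantum traces}\label{sec:End}

\subsection{Traces of words}
Let $\cD^+\subset\cD$ be the subalgebra generated by the entries of $A$ and $B$. By a \defterm{word} we mean a product of copies of $A$ and $B$ in $\cE_1$.

\begin{notation}
For $x\in\cE_1$ put $x^{(1)}=x$ and $x^{(k+1)}=T_kx^{(k)}T_k^{-1}$. Then $x\mapsto x^{(k)}$ is multiplicative, and the braid relations show that $x^{(j)}$ commutes with $T_k$ for $j\neq k,k+1$. Let $\cM_n\subset\cE_n$ be the span of the products
\[
x_1^{(1)}x_2^{(2)}\cdots x_n^{(n)},\qquad x_1,\dots,x_n\in\{A,B\}.
\]
\end{notation}

\begin{lemma}\label{lem:span}
The space $(\cD^+)^G$ is spanned by $1$ and the subspaces $\Tr(\cM_n\Hf_n)$, for $n\geq1$.
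\end{lemma}
\begin{proof}
Let $p\in\cE_{n-1}$ and $x\in\cE_1$. We claim that the entries of $p\,x^{(n)}$ span the same space as the products of an entry of $p$ with an entry of $x$. Put $X=V^{\ot(n-1)}$, and let $c=T_{n-1}\cdots T_1$ be the braiding $X\ot V\to V\ot X$. By \eqref{eq:R} we have $c=\tau\sum_{j\leq k}r_{jk}\ot E_{jk}$, with each $r_{jj}\in\End(X)$ invertible. Therefore
\[
p\,x^{(n)}c=p\,c\,x=\tau\sum_{j\leq k}p\,r_{jk}\ot E_{jk}\,x .
\]
The operator $a\ot b\mapsto\sum_{j\leq k}ar_{jk}\ot E_{jk}b$ on $\End(X)\ot\End(V)$ is block triangular with invertible diagonal blocks. It is thus invertible, which proves the claim. By induction on $n$, the algebra $\cD^+$ is spanned by $1$ and the entries of elements of the spaces $\cM_n$.

Each $m\in\cM_n$ commutes with $\Uq$, so its entries define a $\Uq$-linear map $(V^{\ot n})^*\ot V^{\ot n}\to\cD^+$. By duality, the invariants of the source correspond to elements $h\in\End_{\Uq}(V^{\ot n})=\Hf_n$, and the invariant attached to $h$ maps to $\Tr(mh)$. The lemma follows, because taking invariants is exact.
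\end{proof}

\begin{lemma}\label{lem:exchange}
For $k\leq n$ we have $\cM_n\Hf_k\subset\Hf_k\cM_n$.
\end{lemma}
\begin{proof}
For $1\leq i<n$ and $L\in\{A,B\}$ we have
\[
L^{(i)}L^{(i+1)}\,T_i=T_i\,L^{(i)}L^{(i+1)},\qquad B^{(i)}A^{(i+1)}=\kappa\,T_i\,A^{(i)}B^{(i+1)}\,T_i .
\]
For $i=1$ these are \eqref{eq:RE} and \eqref{eq:cross}. The general case follows on conjugating by $(T_{i-1}\cdots T_1)(T_i\cdots T_2)$, which sends $T_1,x^{(1)},x^{(2)}$ to $T_i,x^{(i)},x^{(i+1)}$. Now $T_i$ commutes with the other factors $x^{(j)}$, and $T_i-T_i^{-1}$ is a scalar. It follows that $\cM_nT_i\subset T_i\cM_n+\cM_n$.
\end{proof}

\begin{proposition}\label{prop:words}
Every element of $(\cD^+)^G$ lies in the subalgebra generated by the quantum traces $\tr_1(x)$ of words $x$.
\end{proposition}
\begin{proof}
Fix $n$. Let $C_k$ be the span of the products $T_{n-1}^{\varepsilon_{n-1}}\cdots T_k^{\varepsilon_k}$ with all $\varepsilon_i\in\{0,1\}$, and let $C_n=\K$. Note that $C_{k+1}$ commutes with $\Hf_k$. Using \eqref{eq:tower}, then Lemma \ref{lem:exchange}, and then the cyclic property in \eqref{eq:traces}, we obtain
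\[
\Tr(\cM_nC_{k+1}\Hf_{k+1})\subset\Tr(\cM_n\Hf_kC_k\Hf_k)\subset\Tr(\Hf_k\cM_nC_k\Hf_k)=\Tr(\cM_nC_k\Hf_k).
\]
Taking $k=n-1,\dots,1$ in turn gives $\Tr(\cM_n\Hf_n)\subset\Tr(\cM_nC_1)$.

By Lemma \ref{lem:span}, it now suffices to show that for any words $x_1,\dots,x_n$, the element
\[
\Tr\bigl(x_1^{(1)}\cdots x_n^{(n)}\,T_{n-1}^{\varepsilon_{n-1}}\cdots T_1^{\varepsilon_1}\bigr)
\]
is a scalar multiple of a product of traces of words. This is clear for $n=1$. For $n>1$, all factors other than $x_n^{(n)}T_{n-1}^{\varepsilon_{n-1}}$ lie in $\cE_{n-1}$, and \eqref{eq:traces} gives
\[
\tr_n\bigl(x_n^{(n)}\bigr)=\tr_1(x_n),\qquad
\tr_n\bigl(x_n^{(n)}T_{n-1}\bigr)=\tr_n\bigl(T_{n-1}x_n^{(n-1)}\bigr)=\q^Nx_n^{(n-1)} .
\]
If $\varepsilon_{n-1}=0$, the factor $\tr_1(x_n)\in\cD$ commutes with the $T_i$ and comes out on the right. If $\varepsilon_{n-1}=1$, the last two words merge into $x_{n-1}x_n$. In both cases we conclude by induction on $n$.
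\end{proof}

\subsection{Proof of Theorem \ref{mainthm:trace}}
We saw in Section \ref{sec:SW} that $\ee\cP\ee=\ee\ot S$ for some subalgebra $S\subset\cD^G$. Let $x$ be a word, and write $\ee x\ee=\ee\ot d$ with $d\in S$. By \eqref{eq:tower} and \eqref{eq:traces}, the element $s=\tr_2\cdots\tr_N(\ee)$ lies in $\Hf_1=\K$. The vector $z$ has weight $(1,\dots,1)$, so $\Tr(\ee)=\prod_i\q^{N+1-2i}=1$. In particular $s\neq0$, and
\[
d=\Tr(\ee x\ee)=\Tr(x\ee)=s\cdot\tr_1(x).
\]
Thus $S$ contains the trace of every word. By Proposition \ref{prop:words} it contains $(\cD^+)^G$.

For $\SLN$ we have $\cD^+=\cD$, and we are done. For $\GLN$, any element of $\cD^G$ can be written as $\detq(B)^{-r}\,d'\,\detq(A)^{-r}$ with $d'\in\cD^+$, and $d'$ is then invariant. By \eqref{eq:det}, the elements $\ee\rho_A^{-N}\ee$ and $\ee\rho_B^{-N}\ee$ show that $S$ contains both inverse determinants. Hence $S=\cD^G$.\qed

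\subsection{Proof of Theorem \ref{mainthm:HK}}
We show that the homomorphism $\Phi$ of \eqref{eq:Phi} is bijective.

\medskip
\noindent\emph{Surjectivity.} Every element of $\HK^G$ is $d\bar1$ for some $d\in\cD^G$. By Theorem \ref{mainthm:trace}, $\ee\ot d$ lies in $\ee\cP\ee$. By Proposition \ref{prop:SW}, it acts on $F$ as some $h\in\ee\HH\ee$ does. Then $\Phi(h)=d\bar1$.

\medskip
\noindent\emph{Injectivity.} Put $v_0=z\ot o\in V^{\ot N}\ot\cO$. By Lemma \ref{lem:basic}, $\cP v_0$ is a quotient of $F$, and hence an $\HH$-module. We have $T_iv_0=-\q^{-1}v_0$ for $1\leq i<N$, and $Av_0=v_0$, so $\pi v_0=v_0$. By Lemma \ref{lem:faithful},
\[
\cP v_0=\HH v_0=\KY v_0\cong\KY/I,
\]
where $I$ is the annihilator of $v_0$ in $\KY$.

We claim that $I=0$. Identify $\cO$ with $\cB$ as a left $\cB$-module. Right multiplication by $b\in\cB^G$ on $V^{\ot N}\ot\cB$ commutes with the operators $Y_j=B_{[j]}$. It sends $v_0$ to $z\ot b$, which lies in $\cP v_0$ by Theorem \ref{mainthm:trace}. It therefore preserves $\KY v_0$, and we obtain an embedding of algebras
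\[
\K[H]^{\SN}\cong\cB^G\hookrightarrow\End_{\KY}(\KY/I)=\KY/I .
\]
So $\KY/I$ contains $\dim H$ algebraically independent elements. Since $\KY$ is a finitely generated domain of dimension $\dim H$, this forces $I=0$. By Lemma \ref{lem:faithful}, $\HH$ acts faithfully on $\cP v_0$, and hence on $F$.

Finally, suppose that $h\in\ee\HH\ee$ and $\Phi(h)=0$. For every $h'\in\HH$ we have
\[
hh'v=h(\ee h'\ee)v=z\ot\Phi(h)\Phi(\ee h'\ee)=0 .
\]
Thus $h$ kills $F=\HH v$, and so $h=0$.

We conclude that $\End(\HK)\cong(\HK^G)^{\op}\cong\ee\cdot\HH_N^{\op}\cdot\ee$.\qed

\begin{remark}
In \cite{GJV} the isomorphism is also obtained over the local ring $\mathcal R$ of $\mathbb Q[\q^{1/N}]$ at $\q^{1/N}=1$. The present proof gives this too. The quantum integers are units in $\mathcal R$ and the facts in Section \ref{sec:vector} hold over $\mathcal R$, so the construction of $\Phi$ and the proof of surjectivity are unchanged. Injectivity follows from the case of the fraction field, because the DAHA is free over $\mathcal R$.
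\end{remark}

\end{document}
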